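# Concise Characteristic Samples for All Deterministic Acceptors of Omega Regular Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** A class of acceptors is identifiable in the limit using polynomial time and data if one polynomial time learner recovers each of its languages from every consistent sample that contains a suitable short sample. Angluin and Fisman proved this for deterministic $\omega$-automata that are isomorphic to their right congruence automata. Does it hold without that restriction?

We show that it does, for Büchi, coBüchi, parity, Rabin, Streett and Muller acceptors. We also give a learner that reads no encoded advice from its sample. It finds a canonical representation of any regular $\omega$-language from data polynomial in the size of any deterministic parity or Muller acceptor for the language. For Büchi and coBüchi acceptors we give a randomized polynomial time teacher. The existence of deterministic polynomial time teachers is left open.

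## 1 Introduction

Automata learning supplies models for verification and synthesis, and reactive systems are naturally modeled by automata on infinite words. In *passive learning*, the learner receives a finite sample of labeled words and must return an acceptor that agrees with it. The standard criterion of success is *identification in the limit using polynomial time and data* [Gol78, dlH97]. It asks for a polynomial time learner and, for each language, a short *characteristic sample* that forces a correct answer whatever correct examples are added. A class is *efficiently teachable* if characteristic samples can be computed in polynomial time.

For finite words, both properties follow from the Myhill–Nerode theorem. For infinite words, the right congruence may say nothing about the states of an acceptor. Angluin and Fisman [AF24], extending [AFS20], therefore studied the *fully informative* acceptors, which have one state per congruence class, and proved them efficiently teachable for all six standard acceptance conditions. They asked whether the unrestricted classes $\mathbb{DBA},\mathbb{DCA},\mathbb{DPA},\mathbb{DRA},\mathbb{DSA},\mathbb{DMA}$ are efficiently teachable, or identifiable in the limit using polynomial time and data.

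Bohn and Löding gave polynomial time learners for all DBAs [BL22] and all DPAs [BL24], but their sample bounds are exponential in general. Löding and Walukiewicz [LW25] obtained polynomial time and data for coBüchi languages, with history-deterministic automata as hypotheses. Casares, Löding and Walukiewicz [CLW26] introduced layered automata, a small canonical form for all regular $\omega$-languages. To our knowledge, the question of [AF24] has remained open for each of the six classes.

We prove three results.

1. All six classes are identifiable in the limit using polynomial time and data (Theorem 6.3). The samples can be computed in polynomial time with an NP oracle.
2. That learner decodes strings from its sample, as the definition permits and as is done in [AF24, §3.3]. A second learner does no decoding and returns a canonical representation of any regular $\omega$-language. It needs data polynomial in the size of this representation, and hence in the size of any DPA or DMA for the language (Theorem 7.3).
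3. $\mathbb{DBA}$ and $\mathbb{DCA}$ have a randomized polynomial time teacher, and are efficiently teachable under a standard hardness assumption (Theorem 8.2).

Thus we settle identifiability in full, but not efficient teachability.

Section 3 reduces the problem to learning with a strong kind of query. Section 4 treats strongly connected deterministic graphs, and Section 5 shows how to learn a hidden family of them. Section 6 uses this to improve a hypothesis in rounds. Each round replaces the hypothesis by a fresh small acceptor, so no small canonical form is needed. Sections 7 and 8 prove the other two results.

## 2 Preliminaries

**Acceptors.** Fix an alphabet $\Sigma$ with at least two letters; the unary case is trivial. Acceptors are deterministic and complete, with all states reachable. Acceptance depends on the set $S$ of states visited infinitely often.

- A *Büchi* condition asks that $S$ meet a given set, and a *coBüchi* condition that $S$ avoid it.
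- A *parity* condition asks that the least color in $S$ be odd.
- A *Rabin* condition with pairs $(G_i,B_i)$ asks that, for some $i$, $S$ meet $G_i$ and avoid $B_i$. A *Streett* condition is the negation of this.
- A *Muller* condition asks that $S$ belong to an explicit list.

Size is measured as in [AF24] and is polynomially related to the length of a binary encoding.

**Samples.** An *example* is a pair $(u,v)$ denoting $uv^\omega$. Its length is $|u|+|v|$. A *sample* is a finite set of labeled examples in which no $\omega$-word has both labels. A *learner* maps each sample to a consistent acceptor of the class. A sample $T_L$ consistent with $L$ is *characteristic* if the learner returns an acceptor for $L$ on every $T\supseteq T_L$ consistent with $L$. Polynomial data means that the total length of $T_L$ is polynomial in the least size of an acceptor of the class for $L$.

**Known results.** Write $x\sim_L y$ if $xw\in L\iff yw\in L$ for all $w\in\Sigma^\omega$. The classes of $\sim_L$ are the states of the *right congruence automaton* of $L$. The following hold for each of the six types [AF24, §§5.2, 6.1, 12–15].

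- **(K1)** A *default acceptor* consistent with a given sample can be built in polynomial time.
- **(K2)** Inequivalent acceptors with at most $n$ states differ on an example of length $O(n^4)$.
- **(K3)** The right congruence automaton can be computed, and equivalence can be tested with counterexamples, in polynomial time.

## 3 Learning with witness queries

A *membership query* returns the label of an example under the target language $L$. A *witness query* consists of a length bound and a *verifier*, which is an algorithm that examines a binary string and may ask membership queries. The answer is the shortlex least string within the bound that the verifier accepts, or "none".

Our algorithms receive a size bound $N$. Such an algorithm is *polynomial* if its running time, its length bounds and the running times of its verifiers are polynomial in $N+|\Sigma|$. By adding a clock, we may assume that these bounds hold even when $N$ is too small for $L$.

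The next proposition extends the simulation of least counterexamples in [GM96, BL21] and [AF24, §3.5].

**Proposition 3.1.** *Let $\mathbb C$ be one of the six classes. Suppose a polynomial algorithm with membership and witness queries returns an acceptor in $\mathbb C$ for $L$ whenever $L$ has one with an encoding of length at most $N$. Then $\mathbb C$ is identifiable in the limit using polynomial time and data. The samples can be computed from an acceptor in polynomial time with an NP oracle.*

*Proof.* Identify $0,1$ with two letters $a,b$, and encode a string $w$ by the example $(wb,a)$.

On input $T$, the learner simulates the algorithm for $N=1,2,\ldots$, up to the length of $T$. It answers membership queries from $T$, abandoning the current $N$ if a label is missing. For a witness query, it runs the verifier on each string within the bound that is encoded in $T$, and discards a string if a needed label is missing. It answers with the least accepted string, or "none". The learner returns the first resulting acceptor that is consistent with $T$, or else the default acceptor. This takes polynomial time.

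Let $N_0$ be least such that the algorithm, given true answers, returns an acceptor for $L$. For each $N\le N_0$, put the following into $T_L$, with correct labels:

- the algorithm's own membership queries;
- the code of each witness returned, and the examples queried by the verifier on that witness;
- if the run returns a wrong acceptor, a counterexample as in (K2).

Add one example of length at least $N_0$. The length of $T_L$ is polynomial in $N_0+|\Sigma|$.

Let $T\supseteq T_L$ be consistent with $L$. Any string accepted in the learner's simulation is a true witness, and the least true witness is available. By induction on the queries, the simulations for $N\le N_0$ are exact. Those with $N<N_0$ fail or are refuted, so the learner returns an acceptor for $L$.

Finally, a teacher holding an acceptor for $L$ finds least witnesses by binary search with an NP oracle, and checks the outputs by (K3). ∎

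## 4 Components and their verdicts

### 4.1 Walks and graphs

Let $R$ be the right congruence automaton of $L$. Call its states *classes*, fix a shortest word $u_r$ reaching each class $r$, and let $\Gamma$ be its set of transitions. A *walk* is a word over $\Gamma$ that forms a path in $R$. A nonempty finite walk is *closed* if it returns to its starting class.

An acceptor $H$ is *compatible* if its language has right congruence automaton $R$. For an infinite walk $w$ starting at $r$, the *verdict* $H(w)$ is $1$ if $H$ accepts $u_r$ followed by the letters of $w$, and $0$ otherwise. Define $L(w)$ likewise. Deleting a finite prefix of a walk does not change its verdicts. For closed $v$, one membership query gives $L(v^\omega)$.

A *graph* has finitely many states, each assigned a class, and edges labeled in $\Gamma$. Edges respect the classes, and no state has two outgoing edges with the same label. Both $R$ and every compatible acceptor $H$ are graphs. In $H$, an infinite walk $w$ labels a path from each state of its starting class, and these paths are accepting exactly when $H(w)=1$.

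The states of a *product* of graphs are tuples of states of equal class. Multiplying by a compatible acceptor does not change which walks label paths.

A *component* is a strongly connected graph with at least one edge. An *SCC* is a set of states, not necessarily maximal, that induces a component. Let $W(G)$ be the set of labels of nonempty finite paths in $G$, and let $F(s)$ be the set of labels of finite paths from the state $s$. Write $D\le G$ if $W(D)\subseteq W(G)$.

By König's lemma, an infinite walk whose finite factors all lie in $W(G)$ labels a path in $G$. A walk *ends in* $G$ if one of its suffixes labels an infinite path in $G$.

### 4.2 Comparing components

Components are the irreducible right-resolving presentations of symbolic dynamics. A component is *reduced* if distinct states have distinct sets $F(s)$. Fischer's theorem [LM95, §3.3] says that merging states with equal $F(s)$ turns $D$ into a reduced component, and that $W(D)$ determines the result up to isomorphism. We identify components with the same $W$ and return them in reduced form.

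The following argument is standard; see [CF21] for algorithms of this kind.

**Lemma 4.1.** *Let $D$ be a component and $E$ a disjoint union of components, where $D$ and $E$ each have at most $m$ states. Either $D\le E'$ for one of the components $E'$ of $E$, or $W(D)\setminus W(E)$ contains a word of length at most $m^3$. In polynomial time one can decide which holds and find the word.*

*Proof.* If $F(s)\not\subseteq F(t)$, a search on pairs of states finds a word of length at most $m^2$ in $F(s)\setminus F(t)$.

If $F(s)\subseteq F(t)$ for some $s$ in $D$ and $t$ in $E'$, then $D\le E'$, because every word of $W(D)$ is a suffix of a word in $F(s)$.

Otherwise, start anywhere in $D$ and put a token on every state of $E$. Repeatedly read a word that can be read from the current state of $D$ but not from the position of some token. Move the tokens along, discarding those that get stuck. After at most $m$ rounds none remains. If $E$ is empty, any edge label will do. ∎

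### 4.3 The verdict of a component

An infinite walk is *generic* for a component $D$ if its nonempty finite factors are exactly the words of $W(D)$, each occurring infinitely often. Strong connectivity ensures that such walks exist.

**Lemma 4.2.** *Let $D$ be a component and $H$ a compatible acceptor.*

1. *All generic walks for $D$ have the same verdict under $H$. Denote it by $H(D)$.*
2. *If $C$ is an SCC of a product with $H$ as a factor, then $H(C)=1$ exactly when the projection of $C$ to $H$ satisfies the acceptance condition.*
3. *If $G$ is an induced subgraph of such a product and $D\le G$, then $G$ has an SCC $C$ with $D\le C$ and $H(C)=H(D)$, simultaneously for all acceptors $H$ among the factors.*

*Proof.* Every component $C$ has a word $\gamma\in W(C)$ such that each path labeled $\gamma$ visits all its states. To build $\gamma$, start with an edge label and consider the states in turn. If the current word labels a path from the state considered, extend the word so that this path tours $C$. Consequently, a path in $C$ whose label is generic for $C$ visits every state infinitely often.

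For (1), take a terminal SCC $C$ of $D\times H$. Since $H$ is complete, $W(C)=W(D)$. Every generic walk for $D$ therefore labels a path in $C$ that visits all of $C$ infinitely often, so its verdict is determined by the projection of $C$. The same observation proves (2).

For (3), a generic walk for $D$ labels a path in $G$. Let $C$ be the set of states that this path visits infinitely often, and apply (2). ∎

We define $L(D)$ using any acceptor for $L$. For a graph $X$ and a condition $\varphi$ on verdicts, such as $L\ne H$, let $\mathrm{Max}(X,\varphi)$ be the set of maximal components $D\le X$ that satisfy $\varphi$.

**Lemma 4.3.** *Let $X$ be a graph, $H_1,H_2$ compatible acceptors, and $\varphi$ a condition on their verdicts. One can list, in polynomial time, SCCs of $X\times H_1\times H_2$ that satisfy $\varphi$, such that every SCC satisfying $\varphi$ is a subset of a listed one. Every component $D\le X$ satisfying $\varphi$ lies below a listed SCC. In particular, $\mathrm{Max}(X,\varphi)$ can be computed in polynomial time.*

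*Proof.* Meeting a given set, and avoiding a given set, are Streett conditions. A conjunction of Streett conditions is again one.

Each of the six conditions, and its negation, is a disjunction of polynomially many Streett conditions of polynomial size. This is immediate for Rabin and Streett conditions, which subsume the Büchi, coBüchi and parity conditions. A Muller condition has one disjunct per listed set. For its negation, write the listed sets as bit vectors and use one disjunct for each minimal bit string that is a prefix of none of them.

Hence $\varphi$ is also such a disjunction. For each disjunct, apply the usual procedure [EL87]. Compute the maximal SCCs and output those that satisfy the disjunct. From each of the others, delete the set $G_i$ of a violated pair and recurse. No state of a satisfying SCC is ever deleted, and the outputs for one disjunct are disjoint.

The remaining claims follow from Lemmas 4.2(3) and 4.1. ∎

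## 5 Learning a hidden family of components

Let $P$ be a set of closed walks, called *positive*, and let $m\ge1$. A positive walk $v$ *detects* a word $x$ if $xy$ is positive for some factor $y$ of $v^{2m+2}$.

Components $C_1,\ldots,C_k$, with at most $m$ states in total, form a *hidden family* for $P$ if the following hold.

- **(H1)** Every nonempty path in a component $C_i$ can be extended by at most $3m^3$ edges to a closed path in $C_i$ with a positive label.
- **(H2)** For every positive $v$, some power of $v$ labels a closed path in some $C_i$, and $v$ detects the label of every nonempty path that uses only states of this closed path.

Let $G$ be the disjoint union of the $C_i$, let $U=W(G)$, and put $\ell=4m^3$. We are given $R$, $m$ and a membership test for $P$.

### 5.1 Deciding membership in $U$

A verifier can confirm that a word lies in $U$ by finding a positive walk that contains it. We also need it to confirm that a word does *not* lie in $U$.

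The algorithm **Pool** keeps a set of positive walks, initially empty, and a word $v$, initially $\varepsilon$. It repeatedly asks for a witness $(y_1,x,y_2)$ with
$$|y_1|\le m,\qquad 1\le |x|\le\ell,\qquad |y_2|\le3m^3,$$
such that $vy_1xy_2$ is positive and no member of the pool detects $x$.

If there is a witness, it replaces $v$ by $vy_1xy_2$ and adds this word to the pool. If there is none, it resets $v$ to $\varepsilon$, or stops if $v$ is already $\varepsilon$. The words added between two resets form a *chain*.

**Lemma 5.1.** *There are at most $k$ chains, each with at most $m^2$ words. At termination, a nonempty word of length at most $\ell$ lies in $U$ exactly when some member of the pool detects it.*

*Proof.* Let $v_1,v_2,\ldots$ be a chain, and let $x_j$ be the undetected word used to form $v_j$. Apply (H2) to $v_j$. Let $s_j$ be the first state of the resulting closed path, and let $T_j$ be the set of states visited while reading its first copy of $v_j$.

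Suppose $i<j$ and $s_i=s_j$. Since $v_i$ is a prefix of $v_j$, we have $T_i\subseteq T_j$. The word $x_j$ labels a path within $T_j$. If $T_i=T_j$, then $v_i$ detects $x_j$, contrary to the choice of $x_j$. The pairs $(s_j,|T_j|)$ are therefore distinct, and the chain has at most $m^2$ words.

Call $C_i$ *finished* if the pool detects every word of $W(C_i)$ of length at most $\ell$. Suppose the current $v$ is empty or labels a path in an unfinished $C_i$. Connect this path to a path with an undetected label $x$, and close it by (H1). This gives a witness.

The last word of a chain lies in some $W(C_i)$ by (H2), so that $C_i$ is finished when the chain ends. It was unfinished when the chain began, because $x_1\in W(C_i)$. Hence there are at most $k$ chains.

At termination there is no witness for $v=\varepsilon$, so every $C_i$ is finished. Conversely, every detected word lies in $U$ by (H2). ∎

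The pool has polynomial length. From now on, both the algorithm and its verifiers can decide membership in $U$ for words of length at most $\ell$.

### 5.2 Recovering the components

For $z\in U$, let $S(z)$ be the set of end states of paths labeled $z$, and let $F(z)=\{y:zy\in U\}$. Thus $F(z)=\bigcup_{s\in S(z)}F(s)$.

A *conflict* at $z$ is a pair $(x,y)$ with $|x|\le m^3$ and $|y|\le m^2$ such that
$$xz\in U,\qquad zy\in U,\qquad xzy\notin U.$$
Words without conflicts play the role of the synchronizing words of [LM95] and the pointed pairs of [LW25].

**Lemma 5.2.** *If $(x,y)$ is a conflict at $z$, then $|S(zy)|<|S(z)|$. If $z$ has no conflict, then $F(z)=F(s)$ for some $s\in S(z)$.*

*Proof.* In a conflict, $y$ cannot be read from any state of the nonempty set $S(xz)\subseteq S(z)$. This proves the first claim.

For the second, call a state *useful* if its component $C_i$ has $z\in W(C_i)$. Put tokens on all states of $G$. Choose an occupied useful state $t$ with $F(t)$ maximal among such states.

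If an occupied state $s$ has $F(s)\supseteq F(t)$, then $s$ is useful, as in Lemma 4.1, and so $F(s)=F(t)$. Hence, if some occupied $s$ has $F(s)\ne F(t)$, we can read a word of length at most $m^2$ in $F(t)\setminus F(s)$. This removes a token and keeps a useful one.

After fewer than $m$ repetitions, all occupied states have the same set $F(\cdot)$. Now move a useful token to a state from which $z$ can be read. The word $x$ read so far has length at most $m^3$. The set $S(xz)$ is nonempty, and all its states $s$ have the same $F(s)$.

If some $s'\in S(z)$ had $F(s')\not\subseteq F(s)$, a word $y\in F(s')\setminus F(s)$ of length at most $m^2$ would give a conflict. Thus $F(z)=F(s)$. ∎

The algorithm **Components** first runs **Pool** and then repeats the following steps.

1. Ask for a word $z\in U$ of length at most $m^3$ that labels no path in the components found so far. If there is none, return the maximal components found.
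2. While a witness query finds a conflict $(x,y)$ at $z$, replace $z$ by $zy$.
3. Build the graph whose states are the distinct nonempty sets $F(zw)$, with an edge labeled $a$ from $F(zw)$ to $F(zwa)$. Use breadth first search, comparing two sets by a witness query for a separating word of length at most $m^2$.

**Theorem 5.3.** ***Components*** *is polynomial in $m+|\Gamma|$ and returns the maximal members of the hidden family.*

*Proof.* By Lemma 5.2, step 2 makes fewer than $m$ replacements. So $|z|\le2m^3$, and every word tested has length at most $\ell$.

After step 2, $F(z)=F(s)$ for a state $s\in S(z)$ in some $C_i$. Step 3 therefore builds the reduced form of $C_i$. This component contains the word chosen in step 1, so it is new. There are thus at most $k$ iterations, and the components found have at most $m$ states in total.

When step 1 finds no word, Lemma 4.1 shows that every $C_i$ lies below a component found. ∎

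## 6 The deterministic classes are identifiable in polynomial time and data

Fix one of the six types. Assume that $L$ has an acceptor $A$ of that type with an encoding of length at most $N$.

### 6.1 Learning maximal components

**Lemma 6.1.** *Given $R$, $N$, a graph $X$, a compatible acceptor $H$ and a condition $\varphi$ on the verdicts of $L$ and $H$, a polynomial algorithm with membership and witness queries computes $\mathrm{Max}(X,\varphi)$.*

*Proof.* Call a closed walk $v$ positive if $v^\omega$ labels a path in $X$ and its verdicts satisfy $\varphi$. One membership query decides this.

Take disjoint copies $C_1,\ldots,C_k$ of the SCCs that Lemma 4.3 lists for $X\times A\times H$. The algorithm does not know them, but it knows a polynomial bound $m$ on their total size. By Theorem 5.3, it suffices to check that they form a hidden family.

For (H1), extend the given path by a tour of $C_i$ that returns to its start.

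For (H2), let $v$ be positive. Then $v^\omega$ labels a path in the product. This path eventually repeats a closed path labeled $v^p$, whose set of states $S$ satisfies $\varphi$. So $S$ lies in a listed SCC, and the least such $p$ is at most $m$.

Given a path labeled $x$ within $S$, follow the closed path from the end of $x$ for at least $(m+1)|v|$ steps, and continue until reaching the start of $x$. The label $y$ of this return is a factor of $v^{2m+2}$. The closed path labeled $xy$ visits exactly $S$, so $xy$ is positive. ∎

### 6.2 Heights

Following Wagner's alternating chains [Wag79], define the *height* $h(D)$ as the largest $t$ for which there are components $D\ge D_1\ge\cdots\ge D_t$ whose verdicts $L(D_i)$ alternate.

**Lemma 6.2.** *If $A$ has $n$ states, then $1\le h(D)\le n$. If $D\le Y$, then $h(D)\le h(Y)$, and the inequality is strict when $L(D)\ne L(Y)$.*

*Proof.* Apply Lemma 4.2(3) first to $D_1$ in $A$, then to $D_2$ inside the resulting SCC, and so on. This gives nested SCCs of $A$ with alternating verdicts. They decrease strictly, so $t\le n$.

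Monotonicity is immediate. A longest sequence below $D$ starts with verdict $L(D)$, since otherwise we could prepend $D$. If $L(Y)\ne L(D)$, we can therefore prepend $Y$. ∎

### 6.3 The learning algorithm

The algorithm **Descend** first constructs $R$ by breadth first search. It compares two prefixes by a witness query for a separating continuation, whose length is bounded by (K2). Next it asks for a compatible acceptor $H$ of the given type with an encoding of length at most $N$. It then repeats the following round.

1. Compute $\mathcal X=\mathrm{Max}(R,L\ne H)$. If $\mathcal X$ is empty, return $H$.
2. For each $X\in\mathcal X$, put $b_X=H(X)$ and compute $\mathcal Y_X=\mathrm{Max}(X,L=b_X)$.
3. Ask for a compatible acceptor $H'$ of the given type, with an encoding of length at most $N$, such that
$$\mathrm{Max}(R,H'\ne H)=\mathcal X,\qquad \mathrm{Max}(X,H'=b_X)=\mathcal Y_X\quad\text{for all }X\in\mathcal X.$$
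Replace $H$ by $H'$.

**Theorem 6.3.** *The classes $\mathbb{DBA},\mathbb{DCA},\mathbb{DPA},\mathbb{DRA},\mathbb{DSA}$ and $\mathbb{DMA}$ are identifiable in the limit using polynomial time and data. Their characteristic samples can be computed in polynomial time with an NP oracle.*

*Proof.* Steps 1 and 2 are polynomial by Lemma 6.1. The verifier in step 3 is polynomial by (K3) and Lemmas 4.1 and 4.3. Each query for an acceptor has a witness, namely $A$. Since every hypothesis has an encoding of length at most $N$, the cost of a round does not grow.

Call a component $D$ an *error* of $H$ if $H(D)\ne L(D)$. If $H$ differs from $L$ on some word, the SCC that this word visits infinitely often in $A\times H$ is an error. So a returned acceptor is correct.

To bound the number of rounds, let $D$ be an error of $H'$. One of $L(D)$ and $H'(D)$ differs from $H(D)$. In either case $D\le X$ for some $X\in\mathcal X$, by the first equation in step 3.

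Likewise, one of $L(D)$ and $H'(D)$ equals $b_X$. In either case $D\le Y$ for some $Y\in\mathcal Y_X$, by the second equation. Since $L(Y)=b_X\ne L(X)$, Lemma 6.2 gives
$$h(D)\le h(Y)<h(X).$$

The component $X$ is an error of $H$. Thus the greatest height of an error falls in every round, and after at most $n$ replacements no error remains. Proposition 3.1 completes the proof. ∎

## 7 A learner without advice

The learner above reads the successive acceptors $H'$ from its sample. We now show that, with a different form of hypothesis, decoding is unnecessary.

### 7.1 The canonical list

A *component list* consists of a complete deterministic automaton $R$ and a sequence of components over $R$, each marked with a bit. It accepts an $\omega$-word if the first component in which the word's walk ends has bit $1$, and rejects otherwise. Its verdict on an example can be computed in polynomial time.

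The *nodes* of $L$ are the members of $\mathrm{Max}(R,L=0)$ and $\mathrm{Max}(R,L=1)$, together with, recursively, the *children* of each node $X$. These are the members of $\mathrm{Max}(X,L\ne L(X))$. There are finitely many nodes by Lemmas 4.3 and 6.2. This decomposition is a relative of the alternating cycle decomposition [CCF21], natural colors [ES22] and layered automata [CLW26].

For a node $Y$ and an infinite walk $w$,
$$w\text{ ends in }Y\text{ and in no child of }Y\quad\Longrightarrow\quad L(w)=L(Y).\tag{$*$}$$
Indeed, a suffix of $w$ labels a path in $Y\times A$, for any acceptor $A$ of $L$. The SCC visited infinitely often has verdict $L(w)$. If this differed from $L(Y)$, the SCC would lie below a child of $Y$.

The *canonical list* consists of $R$ and the reduced nodes with their verdicts, in a fixed order extending $\le$. Every infinite walk ends in a maximal SCC of $R$, which is a node. By $(*)$, the canonical list accepts $L$. Let $s(L)$ be its total number of states, including those of $R$.

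**Proposition 7.1.** *The number $s(L)$ is polynomial in the size of any DBA, DCA, DPA or DMA for $L$.*

*Proof.* Let the acceptor have $n$ states. By induction and Lemma 4.2(3), every node has the same $W$ as an SCC of the acceptor. So every reduced node has at most $n$ states, as does $R$.

For a DMA, the nodes with verdict $1$ come from listed sets. Every other node belongs to $\mathrm{Max}(X,L=0)$, where $X$ is $R$ or a node with verdict $1$. Lemma 4.3 bounds their number.

For a DPA, call an SCC *full* if it is maximal among SCCs with the same least color. There are at most $n$ full SCCs, since each is determined by any of its states of least color. An SCC inside a full SCC $C_0$ extends to a full SCC inside $C_0$ with the same verdict. By induction, every node comes from a full SCC. DBAs and DCAs are special cases of DPAs. ∎

**Lemma 7.2.** *If two component lists with at most $m$ states each accept different languages, they differ on an example of length polynomial in $m$.*

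*Proof.* Take a word $w$ on which they differ. Let $Y$ and $Y'$ be the first components of the two lists in which $w$ ends, using the list's underlying automaton if there is none. Run a suffix of $w$ in both, and let $Z$ be the set of pairs of states visited infinitely often. It is strongly connected.

With the edge labels of the first list, $Z$ is a component in which $w$ ends. It therefore lies below no component preceding $Y$. By Lemma 4.1, it has a path of polynomial length whose label occurs in none of those components. The same holds for the second list.

Join these two paths into a closed path of $Z$, with letters $v$. Choose $u$ of length at most $m^2$ that leads the two underlying automata to the classes of its first state. Both lists give $uv^\omega$ the same verdict as $w$. ∎

### 7.2 Learning the canonical list

**Theorem 7.3.** *There is a polynomial time learner that returns a component list consistent with its sample, such that every regular $\omega$-language $L$ has a characteristic sample of length polynomial in $s(L)+|\Sigma|$. The learner uses only labels and factors of examples, and decodes no strings.*

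*Proof.* Given $m\ge s(L)$, construct $R$ as in **Descend**. The separating continuations are now bounded by Lemma 7.2, applied to the canonical list with two different initial classes. It remains to compute $\mathrm{Max}(X,L=b)$ when $X=R$, or when $X$ is a known node and $b\ne L(X)$.

Call a closed walk $v$ positive if $v^\omega$ labels a path in $X$ and $L(v^\omega)=b$. We claim that the nodes $Y\le X$ with $L(Y)=b$ form a hidden family. Its maximal members are the required ones, so Theorem 5.3 will apply.

For (H1), extend a path in $Y$ by a connecting path, then by a word that occurs in no child of $Y$, and then back to its start. By Lemma 4.1 this takes at most $m^3+2m$ edges. The resulting label is positive by $(*)$.

For (H2), let $v$ be positive, and choose a minimal node $Y\le X$ in which $v^\omega$ ends. Then $L(Y)=b$ by $(*)$, and $v^p$ labels a closed path in $Y$ for some $p\le m$. The word $v^m$ occurs in no child of $Y$, since otherwise $v^\omega$ would end in that child by the pigeonhole principle.

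Given a path labeled $x$ within the states of this closed path, choose the return word $y$ as in Lemma 6.1. It contains $v^m$, so $xy$ is positive by $(*)$.

We can therefore find all nodes by a polynomial algorithm. Apply the proof of Proposition 3.1, with Lemma 7.2 in place of (K2). The default DBA of [AF24] is a prefix tree with sinks, and so gives a default component list.

Finally, every witness used here consists of at most three words, each a factor of an example that its verifier queries. The learner can try all triples of factors of its examples, with all starting classes, instead of decoding candidates. ∎

A history-deterministic coBüchi automaton can be made semantically deterministic and safe-deterministic without adding states [KS15]. The nodes of its language then come from its safe SCCs and the maximal SCCs of $R$. Thus, apart from the form of the output, Theorem 7.3 also recovers the polynomial data bound of [LW25].

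## 8 A randomized teacher for DBAs and DCAs

Complementing labels exchanges DBAs and DCAs, so we treat DCAs. Put $\mathcal X(L)=\mathrm{Max}(R,L=1)$. By Lemma 4.2(3), each member comes from an accepting SCC of the DCA. Hence $L(w)=1$ exactly when $w$ ends in a member of $\mathcal X(L)$.

The *profile* of $L$ is the number of states of $R$, followed by the numbers of states of the reduced members of $\mathcal X(L)$ in nonincreasing order. Profiles are compared lexicographically and can be computed in polynomial time.

The learner decodes DCAs from its sample. It returns a consistent one of least profile, or else the default acceptor.

### 8.1 Constructing the sample

The teacher includes the code of its own acceptor. It also includes the examples $u_re$ and $u_r\sigma e$, for all classes $r$, letters $\sigma$, and $e$ in a set of continuations separating all classes. Any consistent language then has either a larger right congruence automaton or the same one.

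For each reduced $X\in\mathcal X(L)$, with $k$ states, the teacher proceeds as follows.

1. Find a state $o$ and a closed path at $o$ with label $z$, such that every path of $X$ labeled $z$ ends at $o$, and $z$ occurs in no other member of $\mathcal X(L)$. Lemma 4.1 provides a factor ensuring the second property. A suffix ensuring the first comes from eliminating tokens until one remains, which is possible because $X$ is reduced.
2. For each state $d$, choose a word $x_d$ leading from $o$ to $d$. Let $\mathcal S$ consist of these words and their extensions by one edge. Let $\mathcal E$ contain $\varepsilon$ and a short word from each nonempty difference $F(d)\setminus F(d')$.
3. For $x\in\mathcal S$ and $e\in\mathcal E$ with $xe\in F(o)$, form the *block* $zxec$, where $c$ is a shortest return to $o$. Let $M$ be the number of blocks. Concatenate $h$ independent, uniformly chosen blocks into a word $Z$.
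4. Include $Z^\omega$. Also include $v^\omega$ for every closed walk $v=Z'aZ''Z^p$, where $Z'$ is a prefix of $Z$, $Z''$ is a suffix, $a\in\Gamma\cup\{\varepsilon\}$ and $0\le p<k$.

The use of random blocks follows the checking sequences of Yannakakis and Lee [YL95].

Call $Z$ *good* for a graph $Y$ if, for every path in $Y$ labeled $Z$, there is a state from which the path reads each block at least once. Suppose $Y$ has at most $k$ states. If $Z$ is not good, there is a starting state and an assignment to each state of a block never read from it. The probability of this is at most
$$kM^k(1-1/M)^h.$$
There are at most $(k+1)^{k|\Gamma|}$ transition functions to consider. So, with polynomial $h$, the word $Z$ is good for all such graphs except with exponentially small probability.

### 8.2 Correctness

**Lemma 8.1.** *Suppose $Z$ is good for all graphs with at most $k$ states. Let $L'$ be a DCA language that is consistent with the sample and has right congruence automaton $R$. Then some $Y\in\mathcal X(L')$ has $z\in W(Y)$, and either $Y$ has more than $k$ states or $Y$ is isomorphic to $X$.*

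*Proof.* The positive walk $Z^\omega$ ends in some $Y\in\mathcal X(L')$. Suppose $Y$ has at most $k$ states. Then $Z^p$ labels a closed path in $Y$ for some $p\le k$. In its first copy of $Z$, choose a state $s$ from which every block is read. For $x\in\mathcal S$, let $s_x$ be the state reached from $s$ by $zx$.

Suppose $Z'$ ends with $zx$ and $Z'aZ''Z^{p-1}$ labels a closed path in $Y$. The corresponding example belongs to $L'$, and hence to $L$. Since it contains $z$, it ends in $X$. It follows that $xaZ''\in F(o)$.

If $s_x=s_{x'}$ and $x'e\in F(o)$ with $e\in\mathcal E$, we can splice the path just after $zx$ to the point just before $e$ in the block $zx'ec$. This gives $xe\in F(o)$. By symmetry and the choice of $\mathcal E$, the words $x$ and $x'$ lead to the same state of $X$.

The $k$ states $s_{x_d}$ are therefore distinct and exhaust $Y$. Applying the same conclusion to the words $x_da\in\mathcal S$ shows that $d\mapsto s_{x_d}$ preserves every edge of $X$. Conversely, if $Y$ has an edge labeled $a$ out of $s_{x_d}$, splicing across that edge gives $x_da\in F(o)$. So the map is an isomorphism. ∎

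**Theorem 8.2.** *Each of $\mathbb{DBA}$ and $\mathbb{DCA}$ has a polynomial time learner and a randomized teacher with the following property. Given an acceptor and $t$, the teacher runs in time polynomial in the acceptor's size and $t$, and its sample is characteristic with probability at least $1-2^{-t}$.*

*If some language in $\mathrm{DTIME}(2^{O(n)})$ requires circuits of size $2^{\Omega(n)}$, both classes are efficiently teachable.*

*Proof.* Choose $h$ so that all the words $Z$ are good with the stated probability. Let $L'\ne L$ be a consistent DCA language. If its right congruence automaton differs from $R$, its profile is larger.

Otherwise $\mathcal X(L')\ne\mathcal X(L)$. For each $X\in\mathcal X(L)\setminus\mathcal X(L')$, Lemma 8.1 gives a member $Y$ of $\mathcal X(L')$ with more states. It is not in $\mathcal X(L)$, because it contains $z$. So the members of the symmetric difference with the most states all belong to $\mathcal X(L')$, and again $L'$ has the larger profile. The learner therefore returns an acceptor for $L$.

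For the last claim, fix $Y$. Goodness for $Y$ is tested by a polynomial size circuit, holds with probability at least $1/2$, and survives adding blocks at either end. Under the stated assumption, a hitting set for such circuits can be constructed in polynomial time [IW97]. Concatenating the block sequences given by its members yields a word that is good for every $Y$. ∎

## 9 Discussion

We have shown that the restriction to an informative right congruence is unnecessary for identification in the limit using polynomial time and data, for all six deterministic types. For Büchi, coBüchi, parity and Muller acceptors, the same bounds hold without encoded advice if the learner may return a component list.

We have not proved that the unrestricted classes are efficiently teachable. Theorem 6.3 shows that a negative answer for any of them would imply $\mathrm P\ne\mathrm{NP}$. For DBAs and DCAs, an explicit construction of good words would give a positive answer. For the other four types, even a randomized polynomial time teacher remains to be found.

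It is also open whether Rabin and Streett languages can be learned without advice from data polynomial in the acceptor size. Finally, witness queries are stronger than equivalence queries, so our algorithms do not settle polynomial time learning with membership and equivalence queries.
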